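\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}

\begin{document}

\title{An exact degree sequence condition for clique tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r$ and all sufficiently large $k$, we show that a graph on $rk$ vertices with degrees $d_1\le\dots\le d_{rk}$ has a $K_r$-factor if $d_i\ge (r-2)k+i$ for all $i<k$ and $d_{k+1}\ge (r-1)k$. This proves, for large graphs, a conjecture of Balogh, Kostochka and Treglown [{\it Electron. J. Combin.} {\bf 20} (2013), P57] that strengthens the Hajnal--Szemer\'edi theorem. The conjecture was known for $r\le 3$, and for larger $r$ with a linear error term.
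\end{abstract}

\section{Introduction}

An \emph{$H$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $H$ in $G$. It is an \emph{$H$-factor} if it covers every vertex. The classical conditions for factors concern the minimum degree. Corr\'adi and Hajnal \cite{CH} for $r=3$, and Hajnal and Szemer\'edi \cite{HS} for all $r$, proved that a graph on $rk$ vertices with minimum degree at least $(r-1)k$ has a $K_r$-factor. For arbitrary $H$, K\"uhn and Osthus \cite{KO} found the threshold up to an additive constant, and Bush and Zhao \cite{BZ} did the same in bipartite host graphs.

For Hamilton cycles, P\'osa \cite{Posa} showed that many vertices may lie far below the minimum degree threshold, as long as the degree sequence grows fast enough. Balogh, Kostochka and Treglown proposed an analogue for cliques.

\begin{conjecture}[\cite{BKT}]\label{conj}
Let $r\ge2$, and let $G$ be a graph on $rk$ vertices with degrees $d_1\le\dots\le d_{rk}$. If
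\[ d_i\ge (r-2)k+i\quad\text{for all } i<k,\qquad\text{and}\qquad d_{k+1}\ge (r-1)k, \]
then $G$ has a $K_r$-factor.
\end{conjecture}

They showed that none of these bounds can be lowered by one. They also verified the conjecture for $r=2$, and when no vertex of degree less than $(r-1)k$ lies in a $K_{r+1}$. Treglown proved an asymptotic version, which was extended to other graphs $H$ in \cite{Tre,HLT,HT}.

\begin{theorem}[\cite{Tre}]\label{thm:tre}
For all $r\ge 2$ and $\gamma>0$ the following holds when $n$ is large and divisible by $r$. If an $n$-vertex graph satisfies $d_i\ge (r-2)n/r+i+\gamma n$ for all $i<n/r$, then it has a $K_r$-factor.
\end{theorem}

Very recently Li and Zhang \cite{LZ} proved Conjecture~\ref{conj} for $r=3$ and all $k$. Our main result settles it for every $r$ when the graph is large.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is $k_0$ such that Conjecture~\ref{conj} holds for all $k\ge k_0$.
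\end{theorem}

Parts of our proof resemble the way in which Bush and Zhao \cite{BZ} remove linear error terms. They move uncovered vertices along directed paths, each vertex taking the place of the next, until the leftover is gathered where it can be controlled; this device goes back to Shokoufandeh and Zhao \cite{SZ}. They correct imbalances by exchanging the sides of components of a bipartite graph, and by using stars inside sparse sets that are too large. We carry out similar operations on single vertices and tiles. Our paths climb the degree sequence, and our components are those of the complement of $G$ between a tile and the uncovered set.

Exchanges that climb the degree sequence are due to Treglown \cite{Tre}, and Li and Zhang \cite{LZ} used chains of them in an extremal near-perfect tiling. Our final count for three uncovered vertices is in the style of \cite{Eno,LZ}, and replacing a unique non-neighbor is a basic move in \cite{KK}. We also use absorption \cite{RRS} in the form given by Lo and Markstr\"om \cite{LM}, and we study fractional covers as in \cite{HHP}.

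The paper is organized as follows. Section~2 collects tools and describes the sparse sets of a possible counterexample. Section~3 proves Theorem~\ref{thm:main}, first when there are few such sets (the nonextremal case) and then when there are many (the extremal case). Section~4 contains remarks.

\medskip
\noindent\textbf{Notation.} Let $G$ satisfy the hypothesis of Conjecture~\ref{conj}. Write $V=\{v_1,\dots,v_{rk}\}$, where $v_i$ has degree $d_i$ and \emph{rank} $\rho(v_i)=i$. Put $M(v)=V\setminus N(v)$, so that $v\in M(v)$. We say that $v$ \emph{misses} the vertices of $M(v)$, and is \emph{complete} to a set in which it misses nothing. A vertex is \emph{low} if its rank is less than $k$, and \emph{normal} otherwise. The hypothesis gives
\begin{equation}\label{eq:deg}
|M(v_i)|\le 2k-i\ \ (i<k),\qquad |M(v_k)|\le k+1,\qquad |M(v_i)|\le k\ \ (i>k).
\end{equation}
Tilings are $K_r$-tilings, and their members are \emph{tiles}. An uncovered vertex can \emph{replace} a vertex $z$ of a tile $T$ if it is complete to $T-z$.

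\section{The Regularity Lemma and Sparse Sets}

By the results quoted above we may assume $r\ge4$. Suppose that there are counterexamples $G$ for infinitely many $k$, and fix a nonprincipal ultrafilter on these $k$. Every object below, other than a constant, is a sequence indexed by $k$. Statements are meant to hold on a set in the ultrafilter, and limits are taken along it. Thus every nonnegative quantity is either $o(k)$ or $\Omega(k)$. \emph{Almost all} means all but $o(k)$, and $Y\approx Z$ means $|Y\triangle Z|=o(k)$.

We use two simple principles. An estimate that holds for every choice of an object holds uniformly, since we may make the worst choice for each $k$. A statement that holds for every constant $\eps>0$ holds for some $\eps=o(1)$; we call this \emph{diagonalization}.

\begin{lemma}\label{lem:almost}
A graph obtained from $G$ by deleting $o(k^2)$ edges has a tiling that covers almost all vertices.
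\end{lemma}
\begin{proof}
Almost all vertices lose $o(k)$ edges. Delete the others, and add about $\eps k$ vertices joined to everything so that the order is divisible by $r$. The $i$th smallest degree is now at least $(r-2)k+\min\{i,k\}+\eps k-o(k)$, so Theorem~\ref{thm:tre} applies with $\gamma=\eps/(2r^2)$. Discard the tiles with new vertices and diagonalize.
\end{proof}

A \emph{cover} of a graph on $V$ is a function $w:V\to[0,1]$ with $w(K):=\sum_{v\in K}w(v)\ge1$ for every copy $K$ of $K_r$.

\begin{lemma}\label{lem:reg}
For every graph on $V$ there are a subgraph $G'$ obtained by deleting $o(k^2)$ edges, a partition of $V$ into at most $\log k$ clusters, and $e'=o(k)$ with the following property. For each $V'\subseteq V$ there is a cover $w$ of $G'$, constant on clusters, such that $w(V')\le k$ and $G'[V']$ has at least $w(V')-e'$ disjoint copies of $K_r$.
\end{lemma}
\begin{proof}
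Apply the Regularity Lemma (see \cite{KS}) with $\eps$ tending to zero slowly, and keep the edges in $\eps$-regular pairs of density at least $\eps^{1/(4r)}$. Take a maximum fractional $K_r$-tiling of the reduced graph in which the cluster $V_i$ has capacity $|V'\cap V_i|$. Its size is at most $k$, and by duality it equals $w(V')$ for a cover $w$ that is constant on clusters. In a clique of $r$ clusters, any subsets of relative size $\sqrt\eps$ span a $K_r$. So we can realize the fractional tiling greedily with a loss of $O(\sqrt\eps k)+(\log k)^r$.
\end{proof}

A \emph{block} is a set of $k+o(k)$ vertices that spans $o(k^2)$ edges. We identify blocks $A\approx A'$. A block is \emph{initial} if it contains almost all of $\{v_1,\dots,v_i\}$ for some $i=\Omega(k)$.

\begin{lemma}\label{lem:blocks}
If two distinct blocks share $\Omega(k)$ vertices, then their intersection is an initial segment of $V$, up to $o(k)$ vertices. At most two blocks are initial.
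\end{lemma}
\begin{proof}
Let $S=A\cap A'$. Almost every vertex of $S$ misses at least $2k-|S|-o(k)=k+\Omega(k)$ vertices. By \eqref{eq:deg} its rank is at most $|S|+o(k)$, which proves the first assertion.

Given three initial blocks, their pairwise intersections are nested up to $o(k)$ vertices, so we may write them as $S,S,S'$ with $S\subseteq S'$. Some vertex of rank $|S|-o(k)$ misses almost all of their union, which has $3k-|S|-|S'|+o(k)$ vertices. Hence $|S'|\ge k-o(k)$, and two of the blocks coincide.
\end{proof}

\begin{lemma}\label{lem:cliques}
Let $Z\subseteq V$.
\begin{enumerate}
\item If $j\ge1$ and $|Z|\ge (j-1)k+\Omega(k)$, then $Z$ spans $\Omega(k^j)$ copies of $K_j$.
\item If $j\ge2$, $|Z|\ge(j-1)k-o(k)$ and $Z$ spans $o(k^j)$ copies of $K_j$, then $Z$ contains $j-1$ disjoint blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, choose $j-1$ pairwise adjacent normal vertices greedily, and then a common neighbor.

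Part 2 is clear for $j=2$. For $j\ge3$, some normal vertex of $Z$ lies in $o(k^{j-1})$ copies. By induction its neighborhood in $Z$ contains a block $A$. Almost all vertices of $A$ have $o(k)$ neighbors in $A$ and lie in $o(k^{j-1})$ copies. The highest-ranked of them misses $o(k)$ vertices outside $A$. Hence $Z\setminus A$ spans $o(k^{j-1})$ copies of $K_{j-1}$, and induction applies again.
\end{proof}

By Lemma~\ref{lem:blocks} there are finitely many blocks. We choose them pairwise disjoint, except that two initial blocks meet in an initial segment $S$. If fewer than two blocks are initial, put $S=\emptyset$. A block is \emph{rich} if it has $\Omega(k)$ normal vertices. At most one block is not rich. If there is one, we take it to be $C=\{v_1,\dots,v_k\}$ and say that \emph{$C$ exists}.

By \eqref{eq:deg} and averaging, there are $e=o(k)$ and a set $X\ni v_k$ of at most $e$ vertices such that the following hold for every block $A$.
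\begin{itemize}
\item[(T1)] $\big||A|-k\big|\le e$. Each $a\in A\setminus X$ has at most $e$ neighbors in $A$ and misses at most $\max\{k-\rho(a),0\}+e$ vertices outside $A$.
\item[(T2)] If $A$ is rich and $\Phi_A$ is the set of normal vertices of $A\setminus X$, then each vertex outside $A\cup X$ misses at most $e$ vertices of $\Phi_A$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

Theorems~\ref{thm:nonext} and~\ref{thm:ext} below together show that $G$ has a $K_r$-factor, contrary to its choice.

\subsection{Nonextremal Case}

\begin{theorem}\label{thm:nonext}
If at most $r-4$ blocks are not initial, then $G$ has a $K_r$-factor.
\end{theorem}

Let $b$ be the number of blocks, and let $B$ be the set of vertices in no block. Then $|B|=(r-b)k+|S|+o(k)$, where $r-b\ge3$ if $S=\emptyset$ and $r-b\ge2$ otherwise. There are no $r-2$ disjoint blocks. Lemma~\ref{lem:cliques} and diagonalization give a constant $\eta>0$ with these properties.
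\begin{itemize}
\item[(N1)] Any $(r-2-\eta)k$ vertices span at least $\eta k^{r-1}$ copies of $K_{r-1}$.
\item[(N2)] For $2\le j\le r$, any $(j-1-\eta)k$ vertices of $B$ span at least $\eta k^j$ copies of $K_j$.
\end{itemize}
We may assume that $|\Phi_A|\ge\eta k$ for rich $A$, and that $\eta k\le|S|\le(1-\eta)k$ if $S\neq\emptyset$. Fix constants $0<\delta\ll\theta\ll\eta$.

If $C$ does not exist, put $V^*=V\setminus X$. Otherwise let $C_\delta$ consist of the vertices outside $X$ with rank between $(1-2\delta)k$ and $(1-\delta)k$. Obtain $V^*$ from $V\setminus X$ by deleting the vertices of $C$ of rank above $(1-\delta)k$, and the vertices outside $C$ that miss more than a tenth of $C_\delta$. By (T1), $|V\setminus V^*|=O(\delta)k$.

An $r$-set is \emph{transversal} if it meets every block exactly once. We need two lemmas. The first says that nearly optimal covers come from blocks. It allows us to include absorbers in an almost perfect tiling, which is the content of the second.

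\begin{lemma}\label{lem:cover}
Let $G'$ be obtained from $G$ by deleting $o(k^2)$ edges, and let $w$ be a cover of $G'$ with $w(V)\le k+o(k)$. Then there are bounded numbers $c$ and $\alpha_A$, indexed by the blocks, such that $rc-\sum_A\alpha_A=1+o(1)$ and $w=c-\sum_A\alpha_A1_A+o(1)$ at almost all vertices.
\end{lemma}

\begin{lemma}\label{lem:absorb}
There are $\mu=o(1)$ with $e=o(\mu k)$ and a tiling of $G-X$ by transversal cliques such that:
\begin{enumerate}
\item only $o(\mu k)$ vertices are uncovered;
\item for each transversal set $R\subseteq V^*$ there are $\Omega(\mu k)$ disjoint families, each of $O(1)$ tiles inside $V^*$, whose vertices together with $R$ span a $K_r$-factor;
\item if $C$ exists, then $\Omega(\mu k)$ tiles consist of a vertex of $C$ of rank above $(1-\delta)k$ and $r-1$ vertices of $V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
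In this proof adjacency refers to $G'$. On a set $V_0$ of almost all vertices, \eqref{eq:deg} holds with error $o(k)$. Call a vertex \emph{nearly normal} if it misses at most $k+o(k)$ vertices. Among any $k-o(k)$ vertices of $V_0$, the highest-ranked is nearly normal.

\smallskip
\emph{Step 1: raising the weights of nearly normal vertices.}
For $j=1,\dots,r$, choose a nearly normal common neighbor $x_j$ of $x_1,\dots,x_{j-1}$ for which $\lim w(x_j)$ is least. The infimum is attained by diagonalization. Put $c_j=w(x_j)$, $M_j=M(x_j)$ and
\[ w_\tau=w+\sum_j(\tau-c_j)_+1_{M_j},\qquad \lambda_\tau=1+\sum_j(\tau-c_j)_+ . \]
Let $c$ be the least $\tau\ge0$ with $r\tau=\lambda_\tau$. Since $\sum c_j\ge1$, we have $c\le\max c_j$. So at most $r-1$ of the numbers $\alpha_j=(c-c_j)_+$ are positive, and $rc-\sum\alpha_j=1$.

We claim that $\min_K w_\tau(K)\ge\lambda_\tau$ for $0\le\tau\le c$, where $K$ runs over the copies of $K_r$. This holds at $0$. Suppose that it holds at $\tau<c$, and let $K$ attain the minimum. If $c_j\le\tau$, then $w_\tau(x_j)=\tau<w_\tau(K)/r$. Hence $K$ meets $M_j$, for otherwise $x_j$ could replace its heaviest vertex. So the right derivative of the minimum is at least that of $\lambda_\tau$. Both functions are piecewise linear, and the claim follows.

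Let $u=w_c-c$. Then $u(K)\ge0$ for every $K$, and
\begin{equation}\label{eq:uV}
u(V)=w(V)-k+\sum_j\alpha_j(|M_j|-k)\le o(k).
\end{equation}
Every nearly normal $z$ has $u(z)\ge-o(1)$. Indeed, if $j$ is least with $z\in M_j$, then $w(z)\ge c_j-o(1)$. If there is no such $j$, then $w(z)\ge\max c_j-o(1)$.

\smallskip
\emph{Step 2: $u=o(1)$ at almost all vertices.}
By Lemma~\ref{lem:almost} and \eqref{eq:uV}, there are $k-o(k)$ disjoint tiles $T\subseteq V_0$, each with $u(T)=o(1)$. If $v$ can replace $z$ in one of them, then $u(z)\le u(v)+o(1)$. For constant $h>0$ put
\[ f(h)=\lim|\{u<-h\}|/k,\qquad g(h)=\lim|\{u>h\}|/k . \]
By \eqref{eq:uV}, $\int g\le\int f$, so it suffices to show that $f=0$. The set $L_h=\{u<-h\}\cap V_0$ has no nearly normal vertex, so $f(h)<1$.

Let $h$ be a continuity point of $f$ with $f(h)>0$, and let $v$ be the highest-ranked vertex of $L_h$. It misses at most $2k-|L_h|+o(k)$ vertices. It misses a vertex in every tile, and at least two in almost every tile that avoids $L_h$. This accounts for almost all of $M(v)$. So $v$ misses at most $2z+o(k)$ vertices in any $z$ tiles.

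Let $\eps>0$ be a continuity point of $g$. Let $Z$ be the union of the tiles on which $u\le\eps$ everywhere, and let $z$ be their number. Every other tile meets $L_{\eps/r}$. Hence $z=\Omega(k)$. Also, any $z-o(k)$ vertices of $Z$ include a nearly normal one, since together with $L_{\eps/r}$ they form a set of at least $k-o(k)$ vertices. A vertex of $Z$ misses a vertex in almost every tile outside $Z$. So a nearly normal vertex of $Z$ misses at most $z+o(k)$ vertices of $Z$.

We can therefore choose greedily a clique $Y$ of $r-2$ nearly normal vertices in $N(v)\cap Z$. The clique $Y+v$ has at least $|L_h|-o(k)$ common neighbors, and $u>h-r\eps$ at each of them. Letting $\eps\to0$, we get $g\ge f$ almost everywhere. Hence $g=f$ almost everywhere, and $g(0+)=f(0+)$.

If $f\ne0$, choose $h$ as above with $f(h)>f(0+)-\eta/2$. Then $v$ has at least $(r-2-\eta)k$ neighbors with $u\le h/r$. By (N1) they span a $K_{r-1}$ of $G'$. With $v$ it forms a clique of negative weight, a contradiction.

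\smallskip
\emph{Step 3: $M_j$ is a block whenever $\alpha_j=\Omega(1)$.}
By Step 2 and \eqref{eq:uV}, $|M_j|=k+o(k)$. Shrink $V_0$ so that $u=o(1)$ on it. Fix a small constant $\gamma>0$, and let $W$ consist of the vertices of $M_j\cap V_0$ of rank at least $3\gamma k$. Cut $W$ into intervals of size at most $\gamma k$ in decreasing order of rank. We show by induction that each interval meets $o(k^2)$ edges inside $W$.

Let $I$ be the union of the earlier intervals. Almost all vertices of $W$ miss almost all of $I$. Suppose that two such vertices $y,y'$ are adjacent, with $y$ in the next interval. Then $|M(y)|\le k+|I|+\gamma k+o(k)$ and $|M(y')|\le 2k-3\gamma k+o(k)$. So they have at least $(r-3+\gamma)k$ common neighbors. Add each $x_l$ with $\alpha_l>0$ and $y,y'\notin M_l$; there are at most $r-2$ of these, and $u(x_l)=0$ for each. By Lemma~\ref{lem:cliques}, we can complete the resulting clique to a copy $K$ of $K_r$ using vertices of $V_0$. Then
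\[ w(K)=rc-\sum_l\alpha_l|K\cap M_l|+o(1)\le1-\alpha_j+o(1), \]
a contradiction. As $\gamma$ is arbitrary, $M_j$ is a block. The lemma now follows from Step 2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
The \emph{cells} are $B$, $S$ and the sets $A\setminus S$ for blocks $A$. The \emph{anchors} are the vertices of $\Phi_A\cap V^*$ for rich $A$, and those of $C_\delta$.

Every $v\in V^*$ lies in $\Omega(k^{r-1})$ transversal cliques inside $V^*$ whose other vertices are anchors or lie in $B$. To see this, first choose an anchor in each block not containing $v$, beginning with $C$. There are $\Omega(k)$ choices each time, and the anchors miss $O(\delta)k$ vertices of $B$. It remains to find a clique in $B$.
\begin{itemize}
\item If $v\in S$, it misses at most $|S|+o(k)$ vertices of $B$, and we need a $K_{r-b+1}$.
\item If $v\in A\setminus S$, it misses at most $k+o(k)$ vertices of $B$, and we need a $K_{r-b}$.
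\item If $v\in B$, we need a $K_{r-b-1}$. Here we also exclude all vertices of rank below $\min\{\rho(v)+\eta k/2,k\}$. Together with $M(v)$ they number at most $2k+\eta k/2$.
\end{itemize}
In each case (N2) or Part 1 of Lemma~\ref{lem:cliques} applies. The same count gives $\Omega(k^{r-1})$ common completions for any two normal vertices of $V^*$ in one cell. It also gives $\Omega(k^r)$ transversal cliques of the kind in Part 3.

Call $v,v'\in V^*$ \emph{linked} if, for some constant $s$, there are $\Omega(k^{s})$ sets $Z\subseteq V^*$ of size $s$ such that $Z+v$ and $Z+v'$ both split into transversal cliques. Suppose that there are $\Omega(k^{r-1})$ transversal cliques $Q+v$ and as many $Q'+v'$, all in $V^*$, and that any $Q$ and $Q'$ can be matched into linked pairs. Then $v$ and $v'$ are linked: take $Z$ to be $Q\cup Q'$ together with one linking set for each pair.

Normal vertices of $V^*$ in one cell are linked. If $B$ has low vertices, then $C$ does not exist and all anchors are normal. Descending through the ranks in steps of $\eta k/2$, we find that all of $B\cap V^*$ is linked. The same rule then applies to the cells inside $C$, and finally to the other cells. So any two vertices of $V^*$ in one cell are linked.

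Given a transversal set $R\subseteq V^*$, take a transversal clique $R'\subseteq V^*$ with equally many vertices in each cell, and $r$ sets linking $R$ to $R'$. The union $Z$ of $R'$ and these sets splits into transversal cliques, and so does $Z\cup R$. After padding with further cliques, we have a constant $s$ such that each $R$ has $\Omega(k^s)$ such \emph{absorbers} of size $s$.

Delete the edges inside blocks and apply Lemma~\ref{lem:reg}. By Lemma~\ref{lem:almost} we may increase $e'=o(k)$ so that every cover of $G'$ has total weight at least $k-e'$. Choose $\mu=o(1)$ with $\mu\ge1/\log k$ and $e+e'=o(\mu k)$.

Select each absorber with probability $\mu k^{1-s}$, and each transversal clique of the kind in Part 3 with probability $\mu k^{1-r}$, independently. The expected number of intersecting pairs is $O(\mu^2k)$; discard them. By the Markov and Chernoff inequalities, we obtain a family $\mathcal S$ of $O(\mu k)$ disjoint transversal cliques satisfying Parts 2 and 3. Moreover, for every intersection $Y$ of a cluster and a cell, $\mathcal S$ covers $O(\mu|Y|)+k^{2/3}$ vertices of $Y$.

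Let $w$ be the cover given by Lemma~\ref{lem:reg} for $V'=V\setminus(X\cup V(\mathcal S))$. Then $w(V)\le k+o(k)$. The formula of Lemma~\ref{lem:cover} holds outside a union of sets $Y$ of total size $o(k)$, and these meet $o(\mu k)$ tiles of $\mathcal S$. All other tiles of $\mathcal S$ have weight $1+o(1)$. Hence $w(V')\ge k-|\mathcal S|-o(\mu k)$, and $\mathcal S$ extends by cliques of $G'[V']$ to $k-o(\mu k)$ tiles. Each tile meets each block at most once, so all but $o(\mu k)$ of them are transversal. Discard the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonext}]
For rich $A$, let $A^+$ be the set of vertices with fewer than $\sqrt\theta k$ neighbors in $\Phi_A$. Then $A\setminus X\subseteq A^+\subseteq A\cup X$. If $C$ exists, let $C^+$ consist of $C\setminus X$ and the vertices outside $V^*$ with fewer than $\theta k$ neighbors in $C$. A vertex of $C^+$ is \emph{high} if its rank exceeds $(1-\delta)k$. A high vertex misses at most $2\theta k$ vertices outside $C$.

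Start with the tiling of Lemma~\ref{lem:absorb}. We keep the uncovered vertices partitioned into cliques called \emph{groups}, at first singletons. Tiles and groups are \emph{classes}. For each block $A$, let $n_A$ be the number of classes that meet $A^+$. Initially $n_A=k+o(\mu k)$, and we first arrange that $n_A\le k$.

To \emph{break} a tile is to remove it from the tiling; its vertices become singleton groups unless we say otherwise. We break $o(\mu k)$ tiles in all. A vertex is \emph{available} if it lies in an unbroken original tile inside $V^*$. All but $O(\delta)k$ vertices are available. To \emph{extend a clique from $A$} is to add its highest-ranked available common neighbor in $A$, breaking that vertex's tile. The new vertex is said to be \emph{attached from $A$}.

\smallskip
\emph{Step 1.} If $C$ exists, extend each vertex of $X\setminus C^+$ from $C$.

\smallskip
\emph{Step 2: rich blocks.} Call the groups and the single vertices of tiles \emph{units}. Take the rich blocks $A$ in turn, and suppose that $n_A=k+m$ with $m>0$. Exactly $k+m$ units meet $A^+$. Each vertex of $\Phi_A$ is such a unit, and by \eqref{eq:deg} it is complete to at least $m$ others. Each of these units is complete to fewer than $\sqrt\theta k$ vertices of $\Phi_A$. Since $2m\sqrt\theta k<m(|\Phi_A|-2m)$, we can greedily choose $m$ disjoint pairs, each consisting of one of these units and a vertex of $\Phi_A$ complete to it. Make each pair a group, breaking tiles as needed, and regard that vertex as attached from $A$. Now $n_A=k$.

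From now on the units are fixed. Each consists of a \emph{center} and at most one vertex attached from each block. A vertex of $C^+\cap A^+$ with $A$ rich misses at least $k+\eta k/2$ vertices. Hence a unit that meets $C^+$ either is a single high vertex or contains a vertex of rank at most $(1-\delta)k$.

\smallskip
\emph{Step 3: the block $C$.} The \emph{$C$-part} of a class is the union of its units that meet $C^+$. When we break a tile in this step, its $C$-part becomes one group. Suppose that $n_C>k$. Break two tiles from Part 3 of Lemma~\ref{lem:absorb} to obtain high singletons $y,y'$, and fix $k-1$ other classes that meet $C^+$. If at any time $y$ and $y'$ are adjacent, or one of them is complete to a $C$-part with only one unit, we merge the two into a group and $n_C$ decreases. Assume that this does not happen.

Suppose that $y$ is low, of rank $i$. Summing over the $k-1$ classes $K$ gives $\sum_K(2-|M(y)\cap K|)\ge i$. So for some $K$, the number $2-|M(y)\cap K|$ exceeds the number of vertices of $K$ of rank below $i$. Let $P$ be the $C$-part of $K$.
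\begin{itemize}
\item If $y$ misses some $z\in P$, then it misses nothing else in $K$, and $K$ has no vertex of rank below $i$. So $z$ is a high unit of larger rank, and $y$ replaces $z$. If $K$ is a tile and $z$ is normal, we then break $K$.
\item Otherwise $P$ has at least two units and at most one vertex of rank below $i$. So it has a high unit $z$ of larger rank, and $y$ takes its place in $P$. If $K$ is a tile, we choose $z$ normal and break $K$ first. This is possible because an unbroken tile keeps its original vertices outside $C$.
\end{itemize}
Continue with $z$ in the role of $y$ until $y$ is normal, and then treat $y'$ likewise. These chains break at most two tiles and alter no tile inside $V^*$. An unbroken tile from Part 3 still has a single high vertex as its $C$-part.

Now $y$ and $y'$ have at most $2(k-2)+1$ non-edges to the $k-1$ classes. So some class receives at most one; say $y$ is complete to it. Break it if it is a tile. Its $C$-part $P$ has at least two units, so one of them, $z$, is complete to $y'$. If $P$ has at least three units, choose $z$ to be a high vertex. Replace the groups $P,\{y\},\{y'\}$ by $P-z+y$ and $z+y'$. This decreases $n_C$ and increases no other $n_A$.

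After $o(\mu k)$ rounds, $n_A\le k$ for all blocks. Every group is now a unit, a unit plus a high vertex, or the $C$-part of an original tile with some high vertices exchanged for other high vertices. In each group we keep one center, taken from a unit other than a single high vertex if there is one. The additional high vertices are regarded as attached from $C$.

\smallskip
\emph{Step 4: completing the groups.} We complete every group $Q$, except singletons from $V^*$, to a tile. Go through the blocks, beginning with $C$. If $Q$ has no vertex attached from $A$ and has at least $\theta k/2$ common neighbors in $A$, extend it from $A$.

Afterwards $Q$ meets every $A^+$. Indeed, a group avoiding $C^+$ is a vertex with at least $\theta k$ neighbors in $C$ or a pair in some $\Phi_A$. If $A$ is rich and $Q$ avoids $A^+$, then its center has at least $\sqrt\theta k$ neighbors in $\Phi_A$, of which its other vertices miss $O(\theta)k$. Also $|Q|\le r$. For the first two kinds of group, $|Q|\le b+2\le r$. For the third kind, we have added no more vertices than the original tile had outside its $C$-part.

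The center has at least $(r-2)k$ neighbors, and each attached vertex reduces the common neighborhood by at most $k+O(\theta)k$. This is clear for normal and high vertices. Suppose that $a$ is chosen when there are $d$ common neighbors in $A$. Then $\rho(a)\ge d-O(\delta)k$, so $|M(a)|\le2k-d+O(\delta)k$, and $k-d-o(k)$ of the vertices it misses are already excluded. At the end each block contains $O(\theta)k$ common neighbors. So, with $j=r-|Q|$, there are at least $(j-1)k-O(\theta)k$ available common neighbors in $B$. If $j\ge2$, then (N2) completes $Q$.

If $j=1$, there are $r-2$ attached vertices. Two of them are attached from $C$, or one from each of two initial blocks. In the first case the later one is high and costs only $O(\theta)k$. In the second case all but $O(\theta)k$ vertices of $S$ are excluded before the later one is added, so it costs at most $k-|S|+O(\theta)k$. (If it comes from an extension, its rank is at least $|S|+d-O(\theta)k$.) Either way an available common neighbor remains.

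\smallskip
\emph{Step 5: absorption.} No $n_A$ increased in Step 4, and every tile meets every $A^+$. So if there are $k-q$ tiles, the uncovered set $L\subseteq V^*$ satisfies $|L\cap A|\le q=o(\mu k)$ for all $A$. If $|L\cap A|<q$, run Step 4 on the empty clique in $G-A$. This gives a tile that avoids $A$ and meets each other block once. It raises $|L\cap A|-q$ by one and preserves this difference for the other blocks. After $o(\mu k)$ such steps, $L$ splits into $o(\mu k)$ transversal sets. We absorb them one at a time by Part 2 of Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{The Extremal Case}

\begin{theorem}\label{thm:ext}
If at least $r-3$ blocks are not initial, then $G$ has a $K_r$-factor.
\end{theorem}

The proof occupies this subsection. We study tilings with $k-1$ tiles. We arrange that $r-3$ of the uncovered vertices can be chosen almost freely from large sparse sets, and then argue exactly with the other three.

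Let $t=r-3$, and let $A_1,\dots,A_t$ be blocks that are not initial. They are rich. Delete the edges inside them and take a tiling from Lemma~\ref{lem:almost}. Enlarge $X$ and $e$ so that $X$ contains its uncovered vertices, and write $\Phi_j=\Phi_{A_j}$.

Let $\sigma_j(i)$ count the vertices of rank at most $i$ outside $A_j$. It is $\Omega(k)$ whenever $i=\Omega(k)$. By diagonalization there is $p=o(k)$ with $\sigma_j(p)\ge10r^2e$ for all $j$. The \emph{$j$-leaders} are the vertices of $A_j\setminus X$ of rank above $p$. The \emph{$j$-excess} of a tiling is the number of $j$-leaders it covers minus the number of tiles containing one.

Add at most $re$ edges inside $X$ to complete our tiling to a factor, whose excesses are $0$. Delete these edges one at a time, allowing excesses of $10e+ri$ after $i$ deletions. If $G$ has no factor, then at some point the allowance cannot be met. This gives a supergraph of $G$ and an integer $m$ with $10e\le m\le2r^2e$ such that
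\begin{itemize}
\item there is a tiling with $k-1$ tiles and all excesses at most $m$;
\item there is no factor with all excesses at most $m+r$.
\end{itemize}
We work in this supergraph and keep the ranks, so \eqref{eq:deg}, (T1) and (T2) still hold. A tiling as in the first item is a \emph{state}, and its $r$ uncovered vertices are \emph{tokens}. By the second item, the tokens never form a clique.

A tile is \emph{standard} if it avoids $X$ and has exactly one vertex in each $A_j$, this vertex being a leader. In every state, all but $O(p+e)=o(k)$ tiles are standard.

\begin{claim}\label{cl:push}
Let a token $a$ be a low $j$-leader of rank $i$. At least $\sigma_j(i)/5$ tiles $T$ have the following properties: $a$ is complete to $T\setminus A_j$; the set $T\cap A_j$ is empty or is one leader of rank above $i$; and $T$ has at most one vertex of rank below $i$. In particular, if $i=\Omega(k)$, a chain of replacements turns $a$ into a token in $\Phi_j$.
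\end{claim}
\begin{proof}
Put $\sigma=\sigma_j(i)$. By (T1), at least $i-e-1$ tiles have the first property. Discard those that meet $X$, contain a vertex of $A_j$ of rank below $i$, contain two $j$-leaders, or contain two vertices outside $A_j$ of rank below $i$. At least
\[ (i-e-1)-e-(i-1-\sigma)-m-\sigma/2\ge\sigma/5 \]
remain. If $i=\Omega(k)$, one of them is standard. Let $a$ replace its $j$-leader, and repeat.
\end{proof}

We call $\Phi_1,\dots,\Phi_t$ the \emph{main pools}. An \emph{extra pool} is a set $\Phi$ of at least $k/3$ normal vertices outside $X\cup A_1\cup\dots\cup A_t$, each of which has $o(k)$ neighbors in $\Phi$ and misses $o(k)$ normal vertices outside $\Phi$. A state \emph{represents} a family of pools if it has a token in each. Fix a family $J$ of at most $t$ disjoint pools that some state represents. Choose it with as many main pools as possible and, subject to that, as large as possible.

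A vertex is \emph{$\Phi$-clean} if it misses at most $|\Phi|/(10r)$ vertices of the pool $\Phi$. A vertex is \emph{special} if it is low, or if it lies in $X$ and is not clean for some main pool. All other vertices are \emph{ordinary}. An ordinary vertex is normal, and either lies in a main pool or is clean for all main pools. Let $M_0(u)$ be the set of normal vertices that $u$ misses.

\begin{claim}\label{cl:missing}
Suppose that some main pool is not in $J$. In any state that represents the main pools of $J$, let $u$ and $u'$ be ordinary tokens outside the main pools.
\begin{enumerate}
\item $u$ misses exactly one vertex in almost every tile.
\item $u$ misses $o(k)$ vertices of $A_1\cup\dots\cup A_t$.
\item $|M_0(z)\setminus M_0(u)|=o(k)$ for almost all $z\in M_0(u)$.
\item If $u$ and $u'$ are adjacent, then $|M(u)\cap M(u')|=o(k)$.
\end{enumerate}
\end{claim}
\begin{proof}
Say $\Phi_1\notin J$. By Claim~\ref{cl:push} and the choice of $J$, we cannot release a $1$-leader of rank $\Omega(k)$ while keeping the main pools of $J$ represented. Among any $\Omega(k)$ tiles there are $\Omega(k)$ standard ones whose leaders all have rank $\Omega(k)$. Below we release leaders only from such tiles.

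Part 1. If $u$ were complete to $\Omega(k)$ tiles, it could replace a $1$-leader. So it misses a vertex in almost every tile, and $|M(u)|\le k+1$ gives the assertion. In particular, $u$ can replace almost every vertex of $M(u)$.

Part 2. Otherwise, for some $j$ and $\Omega(k)$ tiles, $u$ misses only the $j$-leader. If $\Phi_j\notin J$, release that leader. If $\Phi_j\in J$, use (T1) to exchange the token in $\Phi_j$ for some $\varphi\in\Phi_j$ adjacent to $u$. Then $u$ and $\varphi$ together replace the $j$-leader and the $1$-leader of one of these tiles. Claim~\ref{cl:push}, applied to the released leaders, contradicts the choice of $J$.

Part 4. Otherwise $u$ and $u'$ miss the same single vertex in $\Omega(k)$ tiles. Together they replace that vertex and a $1$-leader.

Part 3. Otherwise there are $\Omega(k^2)$ pairs $(z,x)$ with $z\in M_0(u)$ and $x\in M_0(z)\cap N(u)$. For all but $o(k^2)$ of them, $u$ can replace $z$ and then $z$ can replace $x$; here we apply Parts 1 and 2 to $u$ and then to the token $z$. Part 1 also applies to the token $x$. So we may choose the pair so that $z$ is the only vertex that $x$ misses in the original tile $T$ of $z$. After the two replacements, $x$ is complete to $T-z+u$ and replaces its $1$-leader.
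\end{proof}

For $\Phi\in J$ and $\psi\in\Phi$, the \emph{load} of a set $K$ at $\psi$ is the number of vertices of $K\cap(M(\psi)\cup\Phi)$ that are not $\Phi$-clean. We call $K$ \emph{$\Phi$-overloaded} if its load is at least $3$ at more than two thirds of $\Phi$, and \emph{overloaded} if this holds for some $\Phi\in J$.

\begin{claim}\label{cl:exchange}
In a state that represents $J$, let $y$ be an ordinary token that is not $\Phi$-clean, where $\Phi\in J$. Then $y$ misses almost all of $\Phi$. For almost every $\varphi\in\Phi$, it can replace $\varphi$, and the new tile is not overloaded.
\end{claim}
\begin{proof}
Apart from the last assertion, this follows from (T1) for a main pool, and from Parts 1 and 3 of Claim~\ref{cl:missing} for an extra pool. Thus almost every vertex of a pool in $J$ can become a token. By (T1) or Claim~\ref{cl:missing}, it misses exactly one vertex in almost every tile. By double counting, almost every tile has load at most $1$ at almost all vertices of each pool in $J$. One new vertex cannot overload such a tile.
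\end{proof}

A special vertex is \emph{settled} if it lies in a tile with at most one special vertex of lower rank. Among the states that represent $J$, let $\mathcal L$ consist of those whose set of settled vertices is lexicographically largest, with priority to lower ranks.

\begin{claim}\label{cl:special}
A state in $\mathcal L$ has at most one special token, and such a token is adjacent to all other tokens.
\end{claim}
\begin{proof}
Suppose not, and let $v$ be the special token of highest rank. We settle $v$ without unsettling a vertex of lower rank, which is a contradiction. Put $g(T)=2-|M(v)\cap T|$.

\textbf{Case 1:} $v$ is a low $j$-leader. Take a tile from Claim~\ref{cl:push}. Let $v$ replace its $j$-leader or, if there is none, any vertex of higher rank.

\textbf{Case 2:} $v$ is low, of rank $i$, and is not a leader. By \eqref{eq:deg}, $\sum_Tg(T)\ge i-1$, and the inequality is strict if $v$ misses another token. The tiles contain at most $i-1$ vertices of lower rank, and fewer if there is another special token. So for some $T$, $g(T)$ exceeds the number of vertices of lower rank in $T$. Then $v$ can replace a vertex of higher rank in $T$, and it becomes settled.

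\textbf{Case 3:} $v$ is normal. Then $v\in X$, and $v$ misses $\Omega(k)$ vertices of some $\Phi_j$. It suffices to let $v$ replace a normal vertex in a standard tile with at most one low vertex. Suppose that this is not possible at once. Let $\ell(T)$ count the low vertices of $T$. Then $g(T)\le\ell(T)$ for standard $T$, while $\sum g(T)\ge k-2$ and $\sum\ell(T)\le k-1$. So almost every tile is \emph{tight}, that is, standard with $g(T)=\ell(T)$. In a tight tile with $\ell(T)\ge1$, the vertex $v$ misses no normal vertex. Hence almost all of $\Phi_j\cap M(v)$ lies in tight tiles with $\ell(T)=0$.

If $v$ has $\Omega(k)$ neighbors in $\Phi_j$, then by (T1) we can interchange one of them with a vertex of $\Phi_j\cap M(v)$ in such a tile. Now $v$ misses only one vertex of that tile and replaces it.

Otherwise almost all of $\Phi_j$ lies in tiles without low vertices. At least $k/2-o(k)$ tight tiles have a low vertex, so almost all of these have a low $j$-leader. Let $a$ be the highest-ranked low $j$-leader in a tight tile, say $T$. By Claim~\ref{cl:push}, whose count also applies to a covered leader, $a$ can replace a higher leader $\varphi$ in $\Omega(k)$ tight tiles. These leaders lie in $\Phi_j$. By (T2), we can choose $\varphi$ complete to $T-a$ and in a tile without low vertices. Interchange $a$ and $\varphi$, which unsettles nothing. Then $v$ replaces $\varphi$ and is settled.
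\end{proof}

If some state in $\mathcal L$ has a special token, we restrict $\mathcal L$ to such states. Let $\Psi$ be the number of triples $(T,\Phi,z)$ in which $\Phi\in J$, the tile $T$ is $\Phi$-overloaded, and $z\in T$ is not $\Phi$-clean. A state is \emph{optimal} if it minimizes $\Psi$ in $\mathcal L$. The exchanges of Claim~\ref{cl:exchange} preserve optimality.

Choose one token from each pool in $J$ as its \emph{representative}, and call the other ordinary tokens \emph{spare}. A vertex is \emph{free} if it is ordinary and clean for every pool in $J$.

\begin{claim}\label{cl:free}
In an optimal state, let a spare token $y$ be complete to a tile $T$. Suppose either that $y$ is free, or that $y\in\Phi\in J$, the set $T+y$ is not $\Phi$-overloaded, and adding $y$ to $T$ keeps all excesses at most $m$. Then $T+y$ is not overloaded. If $T$ has no free vertex, we can pass to an optimal state in which $y$ has entered $T$, a free token has taken its place, and no tile has lost its last free vertex.
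\end{claim}
\begin{proof}
If $T$ had three special vertices, $y$ could replace its highest special vertex, which is not settled. This would give a state with the same settled vertices and one more special token, contradicting Claim~\ref{cl:special} or our restriction of $\mathcal L$. So $T$ has at least $r-2$ ordinary vertices.

If $T$ is $\Phi'$-overloaded, then $y$ is $\Phi'$-clean and $T$ has an ordinary vertex that is not. Replacing that vertex by $y$ decreases $\Psi$. Hence $T$, and so $T+y$, is not overloaded.

Suppose that $T$ has no free vertex. As $|J|\le r-3$, two ordinary vertices $z,z'\in T$ fail to be clean for the same $\Phi'\in J$. Each can be made a token, so each misses almost all of $\Phi'$. At least a third of $\Phi'$ has load at most $2$ in $T+y$. Hence Claim~\ref{cl:exchange} lets us choose a representative $\varphi$ of $\Phi'$ that misses exactly $z$ and $z'$ in $T+y$. Replace $z,z'$ by $y,\varphi$. Now $z$ and $z'$ are adjacent tokens.

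By Part 4 of Claim~\ref{cl:missing}, $\Phi'$ is a main pool $\Phi_j$. The $j$-excess is now less than $m$, and in almost every tile $z$ and $z'$ are complete to all vertices outside $A_j$. If some main pool $\Phi_l$ were not in $J$, they could replace a $j$-leader and an $l$-leader of rank $\Omega(k)$. Claim~\ref{cl:push} would then contradict the choice of $J$. So $J=\{\Phi_1,\dots,\Phi_t\}$.

There are at most $|\Phi_j|+o(k)$ low vertices outside $A_j$. Hence $\Omega(k)$ standard tiles meet $\Phi_j$ and have at most one low vertex. Such a tile has three vertices outside $A_1\cup\dots\cup A_t$, at least two of them free. In one such tile, let $z$ and $z'$ replace the $j$-leader and one free vertex. No special vertex has moved and no tile has become overloaded.
\end{proof}

\begin{claim}\label{cl:allfree}
There is an optimal state in which every spare token is free.
\end{claim}
\begin{proof}
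Let $y$ be a spare token that is not free. By Claim~\ref{cl:exchange} we may assume that $y\in\Phi\in J$. Almost every $\varphi\in\Phi$ can be exchanged with $y$ and misses two tokens. Such a vertex misses at most $k-2$ vertices in the $k-1$ tiles. So in some tile $T$ these $\varphi$ miss fewer than one vertex on average. More than half of them miss at most one vertex of $T$, and one of them is complete to $T$. Exchange $y$ for that one. Then $T+y$ is not $\Phi$-overloaded.

If $\Phi=\Phi_j$ and the $j$-excess equals $m$, we choose $T$ differently. At least $m-e-1$ tiles avoid $A_j$. By (T1), one of them avoids $X$ and is complete to $y$.

In both cases Claim~\ref{cl:free} applies. Either $y$ replaces a free vertex of $T$, or the last part of that claim gives a free token. Repeat for the other spare tokens.
\end{proof}

Among the states in Claim~\ref{cl:allfree}, call those with the fewest tiles lacking a free vertex \emph{good}. A state stays good when a spare token replaces a free vertex. Claim~\ref{cl:free} gives the first of the following two facts about good states.
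\begin{itemize}
\item[(G1)] A tile complete to a spare token contains a free vertex and is not overloaded.
\item[(G2)] If spare tokens $y,y'$ are not adjacent, then some tile has at most one non-edge to $\{y,y'\}$. In any such tile, one of $y,y'$ can replace a free vertex adjacent to the other.
\end{itemize}
For (G2), the $k-1$ tiles receive at most $2(k-2)+1$ non-edges from $y$ and $y'$. Say $y$ is complete to the tile in question, and let $z$ be a free vertex in it. If $z$ is adjacent to $y'$, then $y$ replaces $z$. Otherwise $y'$ does.

\begin{claim}\label{cl:J}
$|J|=t$.
\end{claim}
\begin{proof}
Suppose that $|J|<t$. Then Claim~\ref{cl:missing} applies, and a good state has at least three spare tokens. Let $u$ be one of them. Almost every $z\in M_0(u)$ is free, can be replaced by $u$, and satisfies $|M_0(z)\setminus M_0(u)|=o(k)$. Choose the good state so that $|M_0(u)|$ is least, with the other tokens fixed. Then $M_0(z)\approx M_0(u)$ for almost all $z\in M_0(u)$. If $|M_0(u)|\ge k/3+\Omega(k)$, deleting $o(k)$ vertices from $M_0(u)$ gives an extra pool disjoint from those in $J$. One replacement represents it, contrary to the choice of $J$.

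So we can obtain two spare tokens $y,y'$ that each miss at most $k/3+o(k)$ normal vertices. By Part 1 of Claim~\ref{cl:missing}, each misses at least $2k/3-o(k)$ low vertices. By Part 4 they are not adjacent. After applying (G2), one of them, say $y'$, is adjacent to a spare token $u$.

Now minimize $|M_0(u)|$ subject to $u$ being adjacent to $y'$. By Parts 1 and 4, $|M_0(u)|\ge2k/3-o(k)$, and almost all of $M_0(u)$ is adjacent to $y'$. The argument of the first paragraph again gives a new pool, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Take a good state. By Claim~\ref{cl:exchange}, the representatives can be chosen adjacent to one another and to all spare tokens. If there is a special token, then there are two spare tokens, and (G2) makes them adjacent. By Claim~\ref{cl:special} the tokens then form a clique, a contradiction. So there are three spare tokens, and they never form a triangle.

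Let $T$ be a tile that is not overloaded. We can choose the representatives so that, in addition, each misses at most two vertices of $T$ and no free vertex of $T$. Consider the bipartite graph of non-edges between $T$ and the representatives. A component with $j$ representatives has at most $j+1$ vertices of $T$. Since $|T|=t+3$, equality holds for at least three components. Call their intersections with $T$ the \emph{pieces} of $T$. Every free vertex of $T$ is a piece. Exchanging the two sides of such a component gives cliques of orders $r-1$ and $r-2$. Therefore the following is impossible, as it would give a factor with excesses at most $m+r$.
\begin{itemize}
\item[($*$)] For some piece $P$, one spare token is complete to $T\setminus P$, while the other two are adjacent and complete to $P$.
\end{itemize}

Write $d(x,T)=|M(x)\cap T|$. We first find a good state whose spare tokens span two edges. By (G2) we may assume that they are $a,b,c$, with $ac$ the only edge. By \eqref{eq:deg},
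\[ \sum_T\big(2d(b,T)+d(a,T)+d(c,T)\big)\le 4k-8, \]
so some summand is at most $3$. That tile $T$ is complete to a spare token, so by (G1) it has a free vertex $z$ and is not overloaded.

Suppose that $d(b,T)=0$. If $z$ misses both $a$ and $c$, then another piece is complete to both, which gives ($*$). Otherwise $b$ replaces $z$, and the spare tokens span two edges. Suppose instead that $d(b,T)=1$ and, by symmetry, that $d(c,T)=0$ and $d(a,T)\le1$. If $b$ misses $z$, let $b$ replace $z$. If not, let $a$ replace $z$ when $a$ misses $z$, and let $c$ replace $z$ otherwise. In each case the spare tokens span two edges.

Let $\pi(x)$ be the number of tiles with $d(x,T)\ge3$. Among the good states whose spare tokens form a path $acb$, choose one with $\pi(c)$ least. For $i=0,1$, let $n_i$ count the tiles with $d(a,T)+d(b,T)=i$. Each such tile has $d(c,T)\ge3$. Otherwise some piece is complete to $c$, and ($*$) holds with $a$ or $b$ as the first token. Thus $n_0+n_1\le\pi(c)$. By \eqref{eq:deg},
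\[ 1\le\sum_T\big(2-d(a,T)-d(b,T)\big)\le 2n_0+n_1-\pi(a)-\pi(b). \]

If $n_0>0$, we may therefore assume that $\pi(b)<\pi(c)$. Let $a$ replace a free vertex in a tile complete to both $a$ and $b$. If $n_0=0$, then both $\pi(a)$ and $\pi(b)$ are less than $\pi(c)$, and we apply (G2) to $a$ and $b$. In either case, the one of $a,b$ that remains a token is adjacent to $c$ and to the released vertex. It misses at most two vertices of the altered tile, so its value of $\pi$ is unchanged. Hence the new spare tokens form a triangle, or a path whose middle vertex has a smaller value of $\pi$. Both are impossible.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} can be stated in terms of \emph{equitable} colorings, which are proper colorings whose classes differ in size by at most one. Adding a disjoint clique to make the order divisible by $k$, and then passing to the complement, gives the following.

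\begin{corollary}
For every $r$ and all sufficiently large $k$, let $F$ be a graph on at most $rk$ vertices. Suppose that at most $k$ vertices of $F$ have degree at least $k$, and that its $i$th largest degree is at most $2k-1-i$ for all $i<k$. Then $F$ has an equitable $k$-coloring.
\end{corollary}

Our proof uses the Regularity Lemma and a limit argument, and we have not obtained an explicit value of $k_0$. Conjecture~\ref{conj} remains open for $r\ge4$ and $k<k_0(r)$. Balogh, Kostochka and Treglown \cite{BKT} also asked for a Chv\'atal-type condition, in which large degrees may compensate for a failure of $d_i\ge(r-2)k+i$. Our chains of replacements use this inequality at every rank, so that question seems to need a further idea.

\end{document}
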